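\documentclass[10pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage[left=3.5cm,right=3.5cm,top=4cm,bottom=4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RX}{\mathfrak{R}\mathcal{X}}
\newcommand{\Muniv}{\mathcal{M}_{\mathrm{univ}}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\sgn}{sgn}

\title{Positive Bases and the Signed Goldman--Iwahori Space}
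\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"uhn and Kuhrs proved that the signed Goldman--Iwahori space over a real closed valued field is the inverse limit of the real tropicalizations of all linear embeddings of projective space. We give a short proof of this theorem from the definitions. An exchange of basis vectors shows that, on any finite set of linear forms, a signed seminorm is given up to sign by a weighted maximum of coordinates. It can therefore be approximated by evaluation at a point, and the theorem follows by compactness. Matroids, real tropical bases, and the real analytification are not needed. We also include a direct proof of the description of this space by the universal realizable oriented valuated matroid.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The non-Archimedean seminorms on a finite-dimensional vector space form a space whose study goes back to Goldman and Iwahori \cite{GI63}. Up to homothety, this space is an inverse limit of tropicalized linear spaces \cite{BKKUV}, in analogy with Payne's description of the Berkovich analytification as the limit of all tropicalizations \cite{Pay09}. Over a real closed field one can keep track of signs as well as absolute values, and Jell, Scheiderer, and Yu established Payne's theorem in that setting \cite{JSY22}.

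K\"uhn and Kuhrs \cite{KK24} found the version that is both linear and signed. Let $K$ be a real closed field with a compatible, possibly trivial, non-Archimedean absolute value. The points of their \emph{signed Goldman--Iwahori space} $\RX_n(K)$ are the non-zero signed seminorms on $(K^{n+1})^*$ up to scaling. Evaluating them on the coordinates of a linear embedding $\iota\colon\PP^n\hookrightarrow\PP^m$ gives a map $\pi_\iota\colon\RX_n(K)\to\R\PP^m$. Linear embeddings form a category $I$ under coordinate projections and permutations (see Definition \ref{def:category}). The purpose of this note is to give a simpler proof of their main result.

\begin{maintheorem}[Proposition \ref{prop:image} and Theorem \ref{thm:limit}]\label{main:limit}
The image of each $\pi_\iota$ is the real tropicalization $\Trop_r(\PP^n,\iota)$, and these maps induce a homeomorphism
\[
\RX_n(K)\stackrel{\cong}{\longrightarrow}\varprojlim_{\iota\in I}\Trop_r(\PP^n,\iota)\,.
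\]
\end{maintheorem}

The difficulty lies in the first assertion, since $\Trop_r(\PP^n,\iota)$ is defined by tropicalizing points, while a signed seminorm is only subject to axioms. The proof in \cite[Proposition 4.11 and Theorem 5.3]{KK24} has three ingredients:
\begin{enumerate}[(a)]
\item To see that $\pi_\iota$ lands in $\Trop_r(\PP^n,\iota)$, one uses that this set is cut out by the signed valuated circuits of $\iota$. This is a theorem of Tabera \cite[\S3]{Tab15} (see also \cite{Jur18}), proved by a double induction, Gaussian elimination with control of signs and valuations, and a reduction to circuits.
\item To see that $\pi_\iota$ is onto, one factors the tropicalization map of the real analytification through $\RX_n(K)$. Its image is given by the real fundamental theorem \cite[Theorem 6.9]{JSY22}.
\item From a point of the limit one constructs a function on $(K^{n+1})^*$, shows that it is independent of choices, and verifies the axioms of a signed seminorm.
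\end{enumerate}
More recently, short formal proofs of limit theorems for affine varieties were given in \cite{KMS26} and \cite{CVY26}. The finite stages there are defined through hyperfield-valued points, so comparing them with tropicalizations of field-valued points, as in (a), remains a separate step.

We replace (a) and (b) by one observation (Lemma \ref{lem:basis}). Given a signed seminorm $s$ and finitely many linear forms, there is a basis on which $s$ is non-negative and in which none of the forms has coefficients of both signs. In such a basis no cancellation occurs, so a point that approximates $s$ on the basis approximates it on all the given forms. Thus evaluations at points are dense in $\RX_n(K)$, and this determines the image of $\pi_\iota$. Step (c) is replaced by the standard compactness argument for inverse limits (\emph{cf.}\ \cite{FGP14} in the tropical setting). Apart from linear algebra, the proof uses only Tychonoff's theorem and elementary topology.

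The idea of Lemma \ref{lem:basis} is classical. It is a vector space version of the Perron transforms in Zariski's work on local uniformization \cite{Zar40}. These show that finitely many positive elements of a finitely generated totally ordered abelian group are non-negative combinations of a basis of positive elements; see \cite{Ell79} and \cite[Theorem 3.3]{dMN19}. Over a field, each exchange removes a coefficient, so termination is immediate. Our contribution is to apply this idea to signed seminorms.

Although matroids play no role in this argument, for completeness we also prove the second main result of \cite{KK24}. Here we keep the original approach through Cramer's rule and write out both inclusions.

\begin{maintheorem}[Theorem \ref{thm:matroid}]\label{main:matroid}
If $\Muniv$ is the universal realizable oriented valuated matroid on $(K^{n+1})^*$, then $\RX_n(K)$ and $\Trop_r(\Muniv)$ are the same topological space.
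\end{maintheorem}

\subsection*{Conventions}
An absolute value on an ordered field is \emph{compatible} if $0\le a\le b$ implies $|a|\le|b|$. Throughout, $K$ is as above. If its absolute value is non-trivial, we put $L=K$. Otherwise, $L$ is any real closed extension of $K$ with a non-trivial compatible non-Archimedean absolute value extending that of $K$. We put $E=(K^{n+1})^*$, with standard basis $t_0,\dots,t_n$, and view its elements also as linear forms on $L^{n+1}$. The space $\R\PP^m$ carries the Euclidean topology and $\R^E$ the product topology.

\section{Real Tropicalization and Signed Seminorms}

This section recalls the definitions from \cite{KK24} and derives the two properties of signed seminorms that we need.

\subsection{Real Tropicalization}
Define $\nu\colon L\to\R$ by $\nu(a)=\sgn(a)|a|$. This map is multiplicative, and it is non-decreasing by compatibility. We have $\nu(2)=1$, since $1=|1|\le|1+1|\le1$. Applying $\nu$ to $2\min(a,b)\le a+b\le2\max(a,b)$ therefore gives
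\begin{equation}\label{eq:nu}
\min\big(\nu(a),\nu(b)\big)\le\nu(a+b)\le\max\big(\nu(a),\nu(b)\big)\,.
\end{equation}
Moreover, $\nu(L_{>0})$ is dense in $\R_{\ge0}$, because it is a non-trivial subgroup of $\R_{>0}$ that is closed under square roots.

A linear embedding $\iota=(f_0:\dots:f_m)\colon\PP^n\hookrightarrow\PP^m$ is given by forms $f_0,\dots,f_m$ that span $E$ and are unique up to a common factor in $K^*$.

\begin{definition}\label{def:trop}
The \emph{real tropicalization} $\Trop_r(\PP^n,\iota)$ is the closure in $\R\PP^m$ of
\[
\big\{\big(\nu(f_0(x)):\dots:\nu(f_m(x))\big)\ \big|\ x\in L^{n+1}\setminus\{0\}\big\}\,.
\]
\end{definition}

\subsection{Signed Seminorms}

\begin{definition}\label{def:seminorm}
A function $s\colon E\to\R$ is a \emph{signed seminorm} if, for all $f,g\in E$ and $\lambda\in K$,
\begin{enumerate}[(i)]
\item $s(\lambda f)=\nu(\lambda)s(f)$,
\item $\min\big(s(f),s(g)\big)\le s(f+g)\le\max\big(s(f),s(g)\big)$.
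\end{enumerate}
The non-zero signed seminorms form a topological subspace of $\R^E$. Its quotient by the scaling action of $\R^*$ is the \emph{signed Goldman--Iwahori space} $\RX_n(K)$.
\end{definition}

\begin{example}
For $x\in L^{n+1}\setminus\{0\}$, the function $s_x(f)\coloneqq\nu(f(x))$ is a non-zero signed seminorm by \eqref{eq:nu}.
\end{example}

\begin{lemma}\label{lem:max}
Let $s$ be a signed seminorm and let $b_0,\dots,b_n\in E$ satisfy $s(b_i)\ge0$. Then
\[
s\Big(\sum_i\lambda_ib_i\Big)=\max_i|\lambda_i|\,s(b_i)\qquad\text{for all }\lambda_0,\dots,\lambda_n\in K_{\ge0}\,.
\]
\end{lemma}
\begin{proof}
By (i) and induction, it suffices to show that $s(f)\ge s(g)\ge0$ implies $s(f+g)=s(f)$. By (ii) we have $0\le s(f+g)\le s(f)$. Writing $f=(f+g)-g$, we also get $s(f)\le\max\big(s(f+g),-s(g)\big)=s(f+g)$.
\end{proof}

\begin{lemma}\label{lem:compact}
The space $\RX_n(K)$ is quasi-compact.
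\end{lemma}
\begin{proof}
The axioms give $\big|s\big(\sum_i\lambda_it_i\big)\big|\le\max_i|\lambda_i|\cdot\max_i|s(t_i)|$. Hence every class has a representative with $\max_i|s(t_i)|=1$, and all these representatives lie in one product of compact intervals in $\R^E$. Since (i), (ii), and the normalization are closed conditions, they form a compact set by Tychonoff's theorem. This set maps continuously onto $\RX_n(K)$.
\end{proof}

\section{Positive Bases}

We now choose a basis in which Lemma \ref{lem:max} computes any prescribed finite set of values of a signed seminorm, and deduce that the $s_x$ are dense. The \emph{cone} of a basis $b_0,\dots,b_n$ of $E$ is the set $\sum_iK_{\ge0}\,b_i$. We call the basis \emph{positive} for $s$ if $s(b_i)\ge0$ for all $i$.

\begin{lemma}\label{lem:basis}
For every signed seminorm $s$ and every finite set $F\subseteq E$, there is a positive basis whose cone $C$ satisfies $F\subseteq C\cup-C$.
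\end{lemma}
\begin{proof}
Start with any basis, and change signs to make it positive. Suppose that $f=\sum_k\lambda_kb_k\in F$ has coefficients $\lambda_i>0>\lambda_j$, and put $g=\lambda_ib_i+\lambda_jb_j$. Replacing $f$ by $-f$ and interchanging $i$ and $j$ if necessary, we may assume that $s(g)\ge0$. Now exchange $b_i$ for $g$. The identities
\[
b_i=\frac{1}{\lambda_i}\,g+\frac{-\lambda_j}{\lambda_i}\,b_j\qquad\text{and}\qquad f=g+\sum_{k\ne i,j}\lambda_kb_k
\]
show that the result is a positive basis whose cone contains the old one, and in which $f$ has one non-zero coefficient fewer. So after at most $n$ exchanges, $f$ or $-f$ lies in the cone. Since the cone only grows, we can treat the elements of $F$ one after another.
\end{proof}

\begin{proposition}\label{prop:dense}
The classes $[s_x]$ with $x\in L^{n+1}\setminus\{0\}$ are dense in $\RX_n(K)$.
\end{proposition}
\begin{proof}
It suffices to approximate a given signed seminorm $s$ on a given finite set $F\subseteq E$. Choose $b_0,\dots,b_n$ as in Lemma \ref{lem:basis}. These forms are linear coordinates on $L^{n+1}$, and $\nu(L_{>0})$ is dense in $\R_{\ge0}$. So for every $\varepsilon>0$ there is an $x$ with $b_i(x)>0$ and $|s_x(b_i)-s(b_i)|<\varepsilon$ for all $i$. The basis is then positive for both $s$ and $s_x$. Write $f\in F$ as $\pm\sum_i\lambda_ib_i$ with all $\lambda_i\ge0$. By Lemma \ref{lem:max},
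\[
|s_x(f)-s(f)|=\Big|\max_i|\lambda_i|\,s_x(b_i)-\max_i|\lambda_i|\,s(b_i)\Big|\le\varepsilon\max_i|\lambda_i|\,.
\]
As the $\lambda_i$ do not depend on $\varepsilon$, the claim follows.
\end{proof}

\begin{example}
Let $K=\R$ be trivially valued and $n=1$. Let $s(at_0+bt_1)$ be $\sgn(a)$ if $a\ne0$, and $\sgn(b)$ otherwise. Then $s$ equals $1$ on $F=\{t_0,\,t_1,\,t_0-t_1,\,t_0-2t_1\}$. Matching $s$ on the standard basis is not enough, since for $x=(1,1)$ the values of $s_x$ on $F$ are $1,1,0,-1$. The exchanges
\[
(t_0,\,t_1)\longrightarrow(t_0-t_1,\,t_1)\longrightarrow(t_0-2t_1,\,t_1)
\]
lead to a positive basis whose cone contains $F$. Setting both of its members equal to $1$ gives $x=(3,1)$, and now $s_x=s$ on $F$.
\end{example}

\section{The Limit Theorem}

In this section we deduce Theorem \ref{main:limit} from density and compactness. Let $\iota=(f_0:\dots:f_m)$ be a linear embedding. By (i) and (ii), a signed seminorm that vanishes on a spanning set is zero. Hence there is a well-defined continuous map
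\[
\pi_\iota\colon\RX_n(K)\longrightarrow\R\PP^m,\qquad[s]\longmapsto\big(s(f_0):\dots:s(f_m)\big)\,.
\]

\begin{proposition}\label{prop:image}
The image of $\pi_\iota$ is $\Trop_r(\PP^n,\iota)$.
\end{proposition}
\begin{proof}
The image is closed by Lemma \ref{lem:compact}, and the points $\pi_\iota([s_x])$ are dense in it by Proposition \ref{prop:dense}. The closure of these points is $\Trop_r(\PP^n,\iota)$ by Definition \ref{def:trop}.
\end{proof}

\begin{definition}\label{def:category}
The objects of the category $I$ are the linear embeddings $\iota\colon\PP^n\hookrightarrow U\subseteq\PP^m$ with $U$ open and torus-invariant. A morphism from $\iota$ to $\iota'\colon\PP^n\hookrightarrow U'\subseteq\PP^{m'}$ is a map $\varphi\colon U\to U'$ that omits and permutes homogeneous coordinates and satisfies $\varphi\circ\iota=\iota'$.
\end{definition}

The coordinates of $\iota$ that $\varphi$ retains are coordinates of $\iota'$. So the same omission and permutation is defined at $\pi_\iota([s])$ and sends it to $\pi_{\iota'}([s])$. By Proposition \ref{prop:image}, this gives continuous transition maps $\Trop_r(\PP^n,\iota)\to\Trop_r(\PP^n,\iota')$ with which the maps $\pi_\iota$ are compatible.

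\begin{theorem}\label{thm:limit}
The maps $\pi_\iota$ induce a homeomorphism
\[
\pi\colon\RX_n(K)\longrightarrow\varprojlim_{\iota\in I}\Trop_r(\PP^n,\iota)\,.
\]
\end{theorem}
\begin{proof}
The map $\pi$ is continuous, its source is quasi-compact, and its target is Hausdorff. It is therefore enough to show that it is bijective.

If $[s]\ne[s']$, then $s$ and $s'$ are not proportional, so $s(f)s'(g)\ne s(g)s'(f)$ for some $f,g\in E$. Hence $\pi_\iota([s])\ne\pi_\iota([s'])$ for $\iota=(f:g:t_0:\dots:t_n)$, and $\pi$ is injective.

Let $(y_\iota)_\iota$ be a point of the limit. We must show that the closed sets $\pi_\iota^{-1}(y_\iota)$ have a common point, and by Lemma \ref{lem:compact} it suffices to do so for finitely many objects $\iota_k\colon\PP^n\hookrightarrow U_k$. Concatenate their coordinates to a single embedding $\jmath$. Its image lies in the torus-invariant open set $U$ on which, for every $k$, the projection to the $k$-th block of coordinates is defined and lands in $U_k$. Thus $\jmath\colon\PP^n\hookrightarrow U$ has a morphism to each $\iota_k$. By Proposition \ref{prop:image} there is a class $[s]$ with $\pi_\jmath([s])=y_\jmath$, and then $\pi_{\iota_k}([s])=y_{\iota_k}$ for all $k$.
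\end{proof}

This completes the proof of Theorem \ref{main:limit}. It also shows that $\RX_n(K)$ is Hausdorff and that $\Trop_r(\PP^n,\iota)$ does not depend on the choice of $L$.

\subsection{Relation to the Real Analytification}
The same argument settles two points left open in \cite[Remark 4.9]{KK24}. Neither is used elsewhere in this note, and we quote the facts needed to state them.

For a basis $b_0,\dots,b_n$ of $E$ and real numbers $c_0\ge\dots\ge c_n\ge0$, send $\sum_i\lambda_ib_i$ to $\nu(\lambda_j)c_j$, where $j$ is the first index maximizing $|\lambda_j|c_j$. This defines a signed seminorm, and those of this form are called \emph{diagonalizable} \cite[Example 4.5]{KK24}. The real analytification $\PP_r^{n,\mathrm{an}}$ is a compact space \cite[\S3]{JSY22}. Its points are classes of signed multiplicative seminorms on $K[t_0,\dots,t_n]$ that do not vanish on all $t_i$, and restriction to linear forms is a continuous map $\tau\colon\PP_r^{n,\mathrm{an}}\to\RX_n(K)$ \cite[\S3, \S4.2]{KK24}.

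\begin{corollary}
The diagonalizable classes are dense in $\RX_n(K)$, and $\tau$ is surjective.
\end{corollary}
\begin{proof}
Given $s$ and a finite set $F$, order the basis from Lemma \ref{lem:basis} so that the numbers $c_i=s(b_i)$ are non-increasing. By Lemma \ref{lem:max}, the associated diagonalizable signed seminorm agrees with $s$ on $F$. This proves the first claim. The image of $\tau$ is compact, hence closed. It contains every $[s_x]$, because $s_x$ is the restriction of the signed multiplicative seminorm $p\mapsto\nu(p(x))$. The second claim now follows from Proposition \ref{prop:dense}.
\end{proof}

\section{The Universal Realizable Oriented Valuated Matroid}

It remains to prove Theorem \ref{main:matroid}, which is a reformulation of the axioms in Definition \ref{def:seminorm}.

Call a tuple $(a_0,\dots,a_r)$ of real numbers, with $r\ge1$, \emph{balanced} if $\max_ia_i=-\min_ia_i$. This means that all entries vanish or that the largest modulus occurs with both signs, which is the relation $0\in a_0\oplus\dots\oplus a_r$ in the real tropical hyperfield. The condition is unaffected by scaling with $\R^*$ and by inserting or deleting zeros. It is equivalent to
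\begin{equation}\label{eq:balanced}
\min_{i\ne j}a_i\le-a_j\le\max_{i\ne j}a_i\qquad\text{for all }j\,.
\end{equation}
Indeed, applying \eqref{eq:balanced} to a largest and to a smallest entry gives $\min_ia_i\le-\max_ia_i$ and $-\min_ia_i\le\max_ia_i$. Conversely, a balanced tuple has entries $a_p=-a_q=\max_i|a_i|$ with $p\ne q$. If $j\notin\{p,q\}$, then $-a_j$ lies between them, and if $j$ is one of $p,q$, then $-a_j$ is the entry at the other index.

For $(f_0,\dots,f_{n+1})\in E^{n+2}$, put $\delta_i=(-1)^i\det(f_0,\dots,\widehat{f_i},\dots,f_{n+1})$. Cramer's rule gives
\begin{equation}\label{eq:cramer}
\sum_i\delta_if_i=0\,.
\end{equation}

\begin{definition}
The oriented valuated matroid $\Muniv$ on $E$ has Grassmann--Pl\"ucker function $\nu\circ\det$. Its \emph{real tropical linear space} $\Trop_r(\Muniv)$ is the subspace of $\R\PP^E=(\R^E\setminus\{0\})/\R^*$ consisting of the classes $[y]$ for which $\big(\nu(\delta_i)\,y(f_i)\big)_i$ is balanced for every $(f_0,\dots,f_{n+1})\in E^{n+2}$.
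\end{definition}

\begin{theorem}\label{thm:matroid}
We have $\RX_n(K)=\Trop_r(\Muniv)$ as topological spaces.
\end{theorem}
\begin{proof}
Let $s$ be a signed seminorm and put $a_i=\nu(\delta_i)s(f_i)=s(\delta_if_i)$. By \eqref{eq:cramer} we have $-a_j=s\big(\sum_{i\ne j}\delta_if_i\big)$, so \eqref{eq:balanced} follows from (ii).

Conversely, let $[y]\in\Trop_r(\Muniv)$, let $b_0,\dots,b_n$ be any basis of $E$, and let $g=\sum_i\lambda_ib_i$. For the tuple $(g,b_0,\dots,b_n)$, the relation \eqref{eq:cramer} is a non-zero multiple of $-g+\sum_i\lambda_ib_i=0$. Hence
\[
\big(-y(g),\ \nu(\lambda_0)y(b_0),\ \dots,\ \nu(\lambda_n)y(b_n)\big)
\]
is balanced. Taking $g=\lambda b_0$ gives $y(\lambda b_0)=\nu(\lambda)y(b_0)$. This includes $y(0)=0$ and proves (i). Taking $g=b_0+b_1$, dropping the entries for $b_2,\dots,b_n$, and using \eqref{eq:balanced} gives (ii) for linearly independent pairs. A dependent pair has the form $(ah,bh)$ with $a,b\in K$ and $h\in E$, and for it (ii) follows from (i) and \eqref{eq:nu} on multiplying by $y(h)$. So $y$ is a signed seminorm.

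Finally, the non-zero signed seminorms form a closed $\R^*$-invariant subset of $\R^E\setminus\{0\}$. The quotient topology on $\RX_n(K)$ is therefore the topology induced from $\R\PP^E$.
\end{proof}

\end{document}
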